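\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Rec}{\mathcal{R}}
\newcommand{\Ev}{\mathcal{E}}
\newcommand{\Wish}{\mathcal{W}}
\newcommand{\Pfix}{P_{\mathrm{fix}}}
\newcommand{\Ppath}{P_{\mathrm{path}}}
\newcommand{\bmin}{\beta_{\min}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\Phib}{\bar\Phi}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\tr}{tr}

\title{Exact thresholds for Lasso sparsity recovery\\ under arbitrary Gaussian designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many observations the Lasso needs to recover the signed support of an $s$-sparse vector in $\R^p$ when the rows of the design are drawn from $N(0,\Sigma)$. For $\Sigma=I$ and strong signals, Wainwright found a sharp threshold at $2s\log(p-s)$. For general $\Sigma$, the known upper and lower thresholds do not match. We close this gap, with no bounds on the eigenvalues, the incoherence margin or the signal strength. Two explicit convex programs in two variables define a sample size $n^*$ and a width $\omega$. A suitable deterministic regularization parameter succeeds when $\sqrt{n-s}$ exceeds $\sqrt{n^*-s}$ by a large multiple of $1+\omega$, and the entire Lasso path fails when it falls short by the same amount. A sharp threshold exists if and only if $\omega^2=o(n^*)$, and it then lies at $n^*$. We also determine the success probability at every regularization parameter up to an error $O(\log p/\sqrt{n-s})$, uniformly over all problems. Finally, we show that the threshold is not universal: there are isotropic sub-Gaussian designs for which the whole path still fails with order $s^{3/2}$ observations.
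\end{abstract}

\section{Introduction}

Deciding which coefficients of a linear model are non-zero is a basic task in regression, graphical modelling and compressed sensing. The most widely used convex method for this task is the Lasso~\cite{Tib}. Its sample size requirement is known exactly for uncorrelated Gaussian covariates and strong signals. This paper determines it for correlated covariates and signals of any strength.

Let $\beta^*\in\R^p$ have support $S$, and write $s=|S|$, $N=p-s$, $b=\sgn(\beta^*_S)$ and $\bmin=\min_{i\in S}|\beta_i^*|$. We observe
\[
Y=X\beta^*+W,
\]
where $X\in\R^{n\times p}$ has i.i.d.\ $N(0,\Sigma)$ rows and $W\sim N(0,\sigma^2I_n)$ is independent of $X$. For $\lambda>0$, the Lasso solves
\begin{equation}\label{lasso}
\min_{\beta\in\R^p}\Big\{\frac1{2n}\|Y-X\beta\|_2^2+\lambda\|\beta\|_1\Big\}.
\end{equation}
The answer involves the quantities
\[
\Omega=(\Sigma_{SS})^{-1},\quad d=\Omega b,\quad \psi=b^T\Omega b,\quad \mu=\Sigma_{S^cS}\,d,\quad
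\Gamma=\Sigma_{S^cS^c}-\Sigma_{S^cS}\,\Omega\,\Sigma_{SS^c}.
\]
Our standing assumptions are that $1\le s<p$, $\sigma>0$, $\Sigma_{SS}$ is invertible, and $\Gamma_{jj}>0$ for $j\in S^c$. The last two hold for every positive definite $\Sigma$.

\subsection{Overview of previous work}

The role of incoherence conditions such as $\|\mu\|_\infty<1$ was identified in~\cite{Fuchs,MB,ZY}. For deterministic designs, Lahiri~\cite{Lahiri} gives necessary and sufficient conditions for consistent selection, and the recovery probability is studied in~\cite{TB,Stall}.

For Gaussian ensembles, Wainwright~\cite{W06} assumes that $\Sigma$ has unit diagonal and that, for fixed positive constants,
\begin{equation}\label{old}
\Lambda_{\min}(\Sigma_{SS})\ge C_{\min},\quad \Lambda_{\max}(\Sigma)\le C_{\max},\quad \|\Omega\|_\infty\le D_{\max},\quad \|\Sigma_{S^cS}\Omega\|_\infty\le1-\epsilon .
\end{equation}
His main theorem gives constants $\theta_\ell\le\theta_u$ such that recovery fails below $2\theta_\ell s\log N$ observations and succeeds above $2\theta_u s\log N$, provided the signal is strong. The constants agree when $\Sigma=I$, and tightening them in general is left open. They were improved in the journal version~\cite{W09} and by Obozinski, Wainwright and Jordan~\cite{OWJ}. The latter results are the best that we know for general $\Sigma$. Specialized to the Lasso, they place the transition in the range
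\begin{equation}\label{owj}
\frac{\min_{j\ne k}(\Gamma_{jj}+\Gamma_{kk}-2\Gamma_{jk})}{2(2-\epsilon)^2}\;\le\;\frac{n}{2\psi\log N}\;\le\;\frac{\max_j\Gamma_{jj}}{\epsilon^2}.
\end{equation}

For $\Sigma=I$, Dossal et al.~\cite{Dossal} give explicit sufficient conditions at finite signal-to-noise ratio, and Chaabouni and Gamarnik~\cite{CG} extend the threshold to heterogeneous noise. A separate literature describes the Lasso through an equivalent Gaussian sequence model when $n$ and $p$ are proportional~\cite{BM,CMW}. Universality of the squared error for dependent non-Gaussian designs is studied in~\cite{MP}. These last results concern averaged losses, whereas exact recovery depends on extreme coordinates.

\subsection{Our contributions}

Let $\Rec(\lambda)$ be the event that some solution $\widehat\beta$ of~\eqref{lasso} satisfies $\sgn(\widehat\beta)=\sgn(\beta^*)$, and set
\[
\Pfix(n)=\sup_{\lambda>0}\Pb[\Rec(\lambda)],\qquad \Ppath(n)=\Pb[\Rec(\lambda)\text{ holds for some }\lambda>0].
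\]
We prove success for $\Pfix$ and failure for $\Ppath$. Our converse therefore covers every data-dependent choice of $\lambda$.

Theorem~\ref{main} locates the transition for every $\Sigma$, $\beta^*$ and $\sigma$, and yields a necessary and sufficient condition for it to be sharp. Under~\eqref{old}, it replaces both ends of the range~\eqref{owj} by the single value
\[
n=\psi\kappa_0^2,\qquad\text{where}\qquad \sum_{j\in S^c}\exp\Big(-\frac{\kappa_0^2(1-|\mu_j|)^2}{2\Gamma_{jj}}\Big)=\frac12 .
\]
For $\Sigma=I$ and non-zero entries of common magnitude $\bmin$, it gives the threshold at every signal-to-noise ratio:
\begin{equation}\label{ident}
n=2s\log N+\frac{2\sigma^2}{\bmin^2}\Big(\sqrt{\log N}+\sqrt{\log s}\Big)^2 .
\end{equation}
Theorem~\ref{window} gives the success probability inside the critical window. Proposition~\ref{subg} shows that the threshold does not extend to sub-Gaussian designs, even up to constants.

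As in~\cite{W06}, we start from the optimality conditions and regress $X_{S^c}$ on $X_S$. We then use an exact two-dimensional representation of the set of successful $\lambda$, and control the whole path at once by convexity. Section~\ref{prelim} develops the representation. Section~\ref{secmain} states and proves the two theorems, Section~\ref{examples} gives examples, and Section~\ref{disc} concludes. The letters $c,C$ denote positive universal constants, and $\|\cdot\|$ is the Euclidean or spectral norm. We write $\varphi,\Phi,\Phib$ for the standard normal density, distribution function and tail. The standard facts (F1)--(F4) are listed in Appendix~\ref{facts}.

\section{Some preliminary analysis}\label{prelim}

\subsection{Necessary and sufficient conditions}

We use the subgradient conditions for~\eqref{lasso} in the following form (see~\cite{Fuchs,W06}).

\begin{lemma}\label{kkt}
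The event $\Rec(\lambda)$ holds if and only if there is $\widehat\beta_S\in\R^s$ with $\sgn(\widehat\beta_S)=b$ whose residual $r=Y-X_S\widehat\beta_S$ satisfies $X_S^Tr=n\lambda b$ and $\|X_{S^c}^Tr\|_\infty\le n\lambda$.
\end{lemma}

If $n<s$, then almost surely $b$ is not in the row space of $X_S$, so $\Ppath(n)=0$. From now on $n\ge s$, and we write
\[
m=n-s,\qquad \rho=\sqrt{m+1}.
\]

\subsection{Reduction to two dimensions}

Let $\Wish_l(k)$ be the law of $G^TG$ for a $k\times l$ standard Gaussian matrix $G$. Take four independent matrices: $A\sim\Wish_2(m+1)$; $B\sim\Wish_2(m+3)$; $\Xi\in\R^{s\times2}$ with i.i.d.\ $N(0,\Omega-dd^T/\psi)$ columns; and $\ZZ\in\R^{N\times2}$ with i.i.d.\ $N(0,\Gamma)$ columns. For $v\in\R^2$, consider the conditions
\begin{subequations}\label{cond}
\begin{align}
\sgn\Big(\frac{v_2}{\sigma}\beta^*_S-\frac{v_1}{\sqrt\psi}\,d+\Xi B^{-1/2}v\Big)&=b,\label{condU}\\
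\Big\|\frac{(Av)_1}{\sqrt\psi}\,\mu+\ZZ A^{1/2}v\Big\|_\infty&\le\frac{(Av)_1}{\sqrt\psi}.\label{condV}
\end{align}
\end{subequations}
Define $v(\lambda)$ by $v_2=\sigma$ and $(Av)_1=n\lambda\sqrt\psi$. The next two lemmas are proved in Appendix~\ref{apprep}.

\begin{lemma}\label{rep}
The random set $\{\lambda>0:\Rec(\lambda)\text{ holds}\}$ has the same law as the set of $\lambda>0$ for which $v(\lambda)$ satisfies~\eqref{cond}.
\end{lemma}

Call $v$ \emph{admissible} if $v_2>0$ and $(Av)_1>0$. Conditions~\eqref{cond} are invariant under positive scaling of $v$. Hence $\Ppath(n)$ is the probability that some admissible $v$ satisfies them. In particular, $\Ppath(n)$ is non-decreasing in each $|\beta_i^*|$, $i\in S$.

Throughout, we identify a pair $(\kappa,h)$ with the point
\[
y=(y_1,y_2)=(\sqrt\psi\,\kappa,\ \sigma h),\qquad\text{so that}\qquad \|y\|^2=\psi\kappa^2+\sigma^2h^2 .
\]
To each $\lambda>0$ we attach the point $y(\lambda)$ with positive coordinates given by
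\begin{equation}\label{ylam}
\psi\kappa^2+\sigma^2h^2=\rho^2,\qquad \kappa/h=n\lambda/\rho^2 .
\end{equation}
To each admissible $v$ we attach two unit vectors and two points:
\[
e^U=\frac{B^{-1/2}v}{\|B^{-1/2}v\|},\quad y^U=B^{1/2}e^U,\qquad\quad
e^V=\frac{A^{1/2}v}{\|A^{1/2}v\|},\quad y^V=A^{1/2}e^V .
\]

\begin{lemma}\label{wishart}
For $t\ge1$, let $\Ev_t$ be the event that $\|A^{1/2}-\rho I\|\le4t$ and $\|B^{1/2}-\rho I\|\le 4t$. Then $\Pb[\Ev_t]\ge1-4e^{-t^2/2}$, and the following hold on $\Ev_t$.
\begin{enumerate}
\item[(a)] For every admissible $v$, with $\hat v=v/\|v\|$, we have $\|y^U-\rho\hat v\|\le4t$ and $\|y^V-\rho\hat v\|\le12t$.
\item[(b)] Let $t\le\rho/36$ and $y=y(\lambda)$, and let $v$ be the multiple of $v(\lambda)$ with $v_2=y_2$. Then $(Av)_1=\rho^2y_1$ and $\|v-y\|\le12t$.
\end{enumerate}
\end{lemma}

\section{Recovery of sparsity: general Gaussian ensembles}\label{secmain}

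\subsection{Statement of main results}

For $\xi\in\R^S$ and $Z\in\R^{S^c}$, define
\[
f_U(\xi;y)=\max_{i\in S}\frac{\kappa b_id_i-h|\beta_i^*|-b_i\xi_i}{\sqrt{\Omega_{ii}}},\qquad
f_V(Z;y)=\max_{j\in S^c}\frac{|Z_j+\kappa\mu_j|-\kappa}{\sqrt{\Gamma_{jj}}}.
\]
Let $U(y)=\E f_U(\xi;y)$ and $V(y)=\E f_V(Z;y)$, where $\xi\sim N(0,\Omega)$ and $Z\sim N(0,\Gamma)$. These convex functions measure the worst sign error and the worst false inclusion in a sequence model with noise level $1/h$ and regularization $\kappa/h$. Minimizing over $\kappa,h\ge0$, set
\begin{align*}
m^*&=\min\big\{\psi\kappa^2+\sigma^2h^2:\ U(y)\le0,\ V(y)\le0\big\},\qquad n^*=s+m^*,\\
\omega^2&=\min\big\{\psi\kappa^2+\sigma^2h^2:\ h|\beta_i^*|-\kappa b_id_i\ge\sqrt{\Omega_{ii}}\ \ \forall i\in S,\ \ \ \kappa(1-|\mu_j|)\ge\sqrt{\Gamma_{jj}}\ \ \forall j\in S^c\big\}.
\end{align*}
Both are finite if $\|\mu\|_\infty<1$, and $\omega=\infty$ otherwise. Thus $m^*$ is the cost of satisfying all the optimality conditions simultaneously. In contrast, $\omega^2$ is the cost of giving each condition a margin of one standard deviation.

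\begin{theorem}\label{main}
Let $n\ge s$ and $t\ge1$. In parts (a) and (b), suppose that $\|\mu\|_\infty<1$.
\begin{enumerate}
\item[(a)] If $\sqrt{n-s}\le\sqrt{m^*}-72(1+\omega)t$, then $\Ppath(n)\le68e^{-t^2/2}$.
\item[(b)] If $\sqrt{n-s}\ge\sqrt{m^*}+72(1+\omega)t$, then $\Pfix(n)\ge1-6e^{-t^2/2}$.
\item[(c)] If $n>s$ and $4\le\omega\le\infty$, then $1-\Ppath(n)\ge c\exp\big(-C(n-s)/\omega^2\big)$.
\end{enumerate}
\end{theorem}

The second theorem describes each $\lambda$ separately, and needs no condition on $\mu$.

\begin{theorem}\label{window}
Let $n>s$ and $\lambda>0$, and define $(\kappa,h)$ by~\eqref{ylam}. With $Z\sim N(0,\Gamma)$ and $\tilde\xi\sim N(0,\Omega+\kappa^2dd^T/\rho^2)$,
\[
\Big|\,\Pb[\Rec(\lambda)]-\Pb\big[\|Z+\kappa\mu\|_\infty\le\kappa\big]\;\Pb\big[\sgn(h\beta_S^*-\kappa d+\tilde\xi)=b\big]\Big|\le\frac{C\log p}{\sqrt{n-s}} .
\]
\end{theorem}

\noindent\textbf{Remark.} Up to replacing $n-s+1$ by $n-s$, the relations~\eqref{ylam} are what the fixed point equations of~\cite{BM,CMW} formally become when the support is recovered exactly. Our proofs do not use those results.

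\subsection{Some consequences}

The proofs for this subsection are in Appendix~\ref{appcor}.

\subsubsection{When is the threshold sharp?}

Consider a sequence of problems $(\Sigma,\beta^*,\sigma)$, and let $P$ be $\Pfix$ or $\Ppath$. We say that $P$ has a \emph{sharp threshold at} $n^\dagger$ if, for every $\nu\in(0,1)$,
\[
\sup_{n\le(1-\nu)n^\dagger}P(n)\to0\qquad\text{and}\qquad\inf_{n\ge(1+\nu)n^\dagger}P(n)\to1 .
\]

\begin{corollary}\label{sharp}
Suppose that $\|\mu\|_\infty<1$ for each problem and that $n^*\to\infty$. If $\omega^2/n^*\to0$, then $\Pfix$ and $\Ppath$ both have a sharp threshold at $n^*$. Otherwise, neither has a sharp threshold at any location.
\end{corollary}

This criterion is analogous to Friedgut's principle~\cite{Friedgut} that coarse thresholds come from local obstructions. When correlations are moderate, $m^*$ can be computed without Gaussian expectations.

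\begin{proposition}\label{first}
Suppose that $\|\mu\|_\infty<1$. Let $L$ bound the spectral norms of the correlation matrices of $\Omega$ and $\Gamma$. Let $\tilde m$ be the minimum of $\psi\kappa^2+\sigma^2h^2$ over $\kappa,h\ge0$ subject to
\begin{equation}\label{sums}
\sum_{j\in S^c}\exp\Big(-\frac{\kappa^2(1-|\mu_j|)^2}{2\Gamma_{jj}}\Big)\le\frac12,\qquad
\sum_{i\in S}\exp\Big(-\frac{(h|\beta_i^*|-\kappa b_id_i)_+^2}{2\Omega_{ii}}\Big)\le\frac12 .
\end{equation}
Then $\sqrt{\tilde m}-\big(3+\sqrt{2\log(11L)}\big)\,\omega\le\sqrt{m^*}\le\sqrt{\tilde m}+\omega$.
\end{proposition}

\subsubsection{Uniform Gaussian ensembles}

\begin{corollary}\label{unif}
Let $\Sigma=I$ and $N\to\infty$.
\begin{enumerate}
\item[(a)] If $|\beta_i^*|=\bmin$ for all $i\in S$, then $\Pfix$ and $\Ppath$ have a sharp threshold at the value~\eqref{ident}. Here $s$ and $\bmin/\sigma$ may vary arbitrarily.
\item[(b)] Suppose that $\log N\ll s\le N$ and $\sigma^2(\log N)/s\ll\lambda^2\ll\bmin^2$. If $z\in\R$ is fixed and
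\[
n=s\big(2\log N-\log\log N-\log\pi+1+2z+o(1)\big),
\]
then $\Pb[\Rec(\lambda)]\to\exp(-e^{-z})$.
\end{enumerate}
\end{corollary}

The first term of~\eqref{ident} is the threshold of~\cite{W06}. The second is the familiar exact recovery boundary for thresholding (see, e.g.,~\cite{GJWY}). Part (a) says that the two costs add.

\subsubsection{Non-uniform Gaussian ensembles}

\begin{corollary}\label{nonunif}
Suppose that $\Sigma$ has unit diagonal and satisfies~\eqref{old}, and that $N\to\infty$. Let $\kappa_0$ give equality in the first condition of~\eqref{sums}, and fix $\nu\in(0,1)$.
\begin{enumerate}
\item[(a)] If $n\le(1-\nu)\psi\kappa_0^2$, then $\Ppath(n)\to0$.
\item[(b)] If $n\ge(1+\nu)\psi\kappa_0^2$, then $\Pb[\Rec(\lambda)]\to1$ whenever
\[
\frac{n\lambda^2}{\sigma^2\log N}\to\infty\qquad\text{and}\qquad\frac{\lambda}{\bmin}\sqrt{\frac{\log p}{\log N}}\to0 .
\]
\end{enumerate}
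\end{corollary}

Thus one may take $\theta_\ell=\theta_u=\psi\kappa_0^2/(2s\log N)$. A sequence $\lambda$ as in (b) exists if and only if $n\bmin^2/(\sigma^2\log p)\to\infty$, which the hypotheses of~\cite[Theorem 1(b)]{W06} imply. When $\log s=O(\log N)$, every sequence $\lambda$ allowed there is allowed here.

\subsection{Proof of Theorem~\ref{main}(b)}

\subsubsection{Some preliminary results}

Put
\[
\alpha_i=\frac{|\beta_i^*|}{\sigma\sqrt{\Omega_{ii}}},\qquad \delta_i=\frac{b_id_i}{\sqrt{\psi\Omega_{ii}}}.
\]
The $i$th term of $f_U$ is then $\delta_iy_1-\alpha_iy_2-b_i\xi_i/\sqrt{\Omega_{ii}}$, and $|\delta_i|\le1$ by Cauchy--Schwarz. When $\|\mu\|_\infty<1$, we have three elementary properties.
\begin{enumerate}
\item[(P1)] $V$ depends only on $y_1$ and is decreasing. $U$ is decreasing in $y_2$ and $1$-Lipschitz in $y_1$.
\item[(P2)] Let $y^\omega$ attain the minimum defining $\omega$. For $a\ge0$, replacing $y$ by $y+ay^\omega$ lowers every term of $f_U$ and $f_V$ by at least $a$. Consequently, if $y\in\R_+^2$ and $U(y),V(y)\le a$, then $\sqrt{m^*}\le\|y\|+a\omega$.
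\item[(P3)] Let $U_0(y)=\E f_U(\xi^0;y)$ with $\xi^0\sim N(0,\Omega-dd^T/\psi)$. Then $U_0\le U\le U_0+1$. Indeed, $\xi$ has the law of $\xi^0+\gamma d/\sqrt\psi$ for an independent $\gamma\sim N(0,1)$, so the bounds follow from Jensen's inequality and $|\delta_i|\le1$.
\end{enumerate}
Dividing~\eqref{condU} by $\|B^{-1/2}v\|$ and~\eqref{condV} by $\|A^{1/2}v\|$ shows that, for admissible $v$, conditions~\eqref{cond} are equivalent to
\begin{equation}\label{norm}
f_U(\Xi e^U;y^U)<0\qquad\text{and}\qquad f_V(\ZZ e^V;y^V)\le0 .
\end{equation}

\begin{lemma}\label{single}
Let $\|\mu\|_\infty<1$, $y=y(\lambda)$ and $1\le t\le\rho/36$. If
\[
V(y_1-36t,\,y_2)\le-t\qquad\text{and}\qquad U\big(y_1,\,(1-36t/\rho)y_2\big)\le-36t,
\]
then $\Pb[\Rec(\lambda)]\ge1-6e^{-t^2/2}$.
\end{lemma}

\begin{proof}
Condition on $(A,B)$, suppose that $\Ev_t$ holds, and take $v$ as in Lemma~\ref{wishart}(b). Then $\|\rho\hat v-y\|\le24t$. Lemma~\ref{wishart}(a) gives $\|y^U-y\|\le28t$ and $\|y^V-y\|\le36t$. Moreover,
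\[
y^U_2=\frac{y_2}{\|B^{-1/2}v\|}\ge y_2\,\frac{\rho-4t}{\rho+12t}\ge(1-36t/\rho)\,y_2 .
\]
By (P1) and (P3), we get $V(y^V)\le-t$ and $U_0(y^U)\le-36t+28t\le-t$. Conditionally on $(A,B)$, the vectors $\Xi e^U$ and $\ZZ e^V$ have the laws of $\xi^0$ and $Z$. By (F1), each condition in~\eqref{norm} therefore fails with probability at most $e^{-t^2/2}$.
\end{proof}

\subsubsection{Main argument}

Let $y^*$ attain the minimum defining $m^*$, and put $y'=y^*+72t\,y^\omega$. By (P2), both $U(y')$ and $V(y')$ are at most $-72t$. The hypothesis on $n$ gives $\|y'+36t(1,1)\|\le\rho$. In particular $t\le\rho/36$, and there is a point $y$ with
\[
\|y\|=\rho,\qquad y_1=y_1'+36t,\qquad y_2\ge y_2'+36t .
\]
Choose $\lambda$ so that $y(\lambda)=y$. Then $V(y_1-36t,y_2)=V(y')\le-t$. Since $(1-36t/\rho)y_2\ge y_2-36t\ge y_2'$, property (P1) gives
\[
U\big(y_1,(1-36t/\rho)y_2\big)\le U(y')+36t\le-36t .
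\]
Lemma~\ref{single} completes the proof.\qed

\subsection{Proof of Theorem~\ref{main}(a)}

We must now treat all directions $v$ simultaneously. The following lemma, proved in Appendix~\ref{appaux}, does so with no dependence on the number of constraints or on their slopes.

\begin{lemma}\label{convex}
Let $\zeta$ be a centered Gaussian vector with variances at most one, and let $\zeta',\zeta''$ be independent copies. Let $\ell_k$ be linear forms on $\R^2$, and let $t>0$. With probability at least $1-32e^{-t^2/2}$, every unit vector $e\in\R^2$ satisfies
\[
\max_k\{e_1\zeta_k'+e_2\zeta_k''-\ell_k(e)\}\le0\quad\Longrightarrow\quad\E\max_k\{\zeta_k-\ell_k(e)\}\le13t .
\]
\end{lemma}

Condition on $(A,B)$. Both $e\mapsto f_U(\Xi e;B^{1/2}e)$ and $e\mapsto f_V(\ZZ e;A^{1/2}e)$ are maxima of the kind in Lemma~\ref{convex}; in the second, write each absolute value as a maximum over two signs. Hence, outside an event of probability $(4+32+32)e^{-t^2/2}$, the event $\Ev_t$ holds and every admissible $v$ satisfying~\eqref{norm} has
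\[
U_0(y^U)\le13t\qquad\text{and}\qquad V(y^V)\le13t .
\]
Suppose that such a $v$ exists, and set $y=(y_1^V,y_2^U)$. Admissibility gives $y\in\R_+^2$. By Lemma~\ref{wishart}(a),
\[
|y_1^V-y_1^U|\le16t\qquad\text{and}\qquad\|y\|\le\rho+16t\le\sqrt m+17t .
\]
By (P1) and (P3), we have $V(y)\le13t$ and $U(y)\le13t+1+16t\le30t$. Now (P2) yields $\sqrt{m^*}\le\sqrt m+17t+30t\omega$, contrary to the hypothesis.\qed

\subsection{Proof of Theorem~\ref{main}(c)}

We show that at most three constraints can block the entire path. Let $\eta=\min_j(1-|\mu_j|)/\sqrt{\psi\Gamma_{jj}}$. Write $A=T^TT$ as in (F4), with entries $\sqrt Q$, $\gamma$ and $\sqrt{Q'}$. Replacing $\ZZ A^{1/2}$ by $\ZZ T$ does not change the joint law. Normalize an admissible $v$ by $v_2=1$, and put $z=\sqrt Q\,v_1+\gamma=(Av)_1/\sqrt Q>0$. At an index attaining $\eta$, condition~\eqref{condV} implies
\begin{equation}\label{worst}
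\zeta_1z+\zeta_2\sqrt{Q'}\le\eta\sqrt Q\,z,
\end{equation}
where $\zeta_1,\zeta_2$ are independent standard normal variables that depend only on $\ZZ$.

Suppose first that $\eta\le2/\omega$, which includes the case $\omega=\infty$. If $Q\le2\rho^2$, $\zeta_1>3\rho/\omega$ and $\zeta_2>0$, then~\eqref{worst} fails for all $z>0$. This event has probability at least $\frac14\Phib(3\rho/\omega)$. The claim follows, since $\Phib(a)\ge ce^{-a^2}$ and $\rho^2\le2m$. From now on, suppose that $\eta>2/\omega$.

\paragraph{Choice of a sign constraint.} We claim that there are weights $w_i\ge0$ such that $\sum_iw_ib_i\xi_i/\sqrt{\Omega_{ii}}$ has variance one and the sums $\bar\alpha=\sum_i w_i\alpha_i$ and $\bar\delta=\sum_iw_i\delta_i$ satisfy
\begin{equation}\label{weights}
\bar\delta\ge-\frac2\omega,\qquad\bar\alpha\le\frac8\omega\Big(1+\frac{\bar\delta_+}{\eta}\Big).
\end{equation}
For $a\in I=[1/\eta,\omega/2]$, the point $(a,\omega/2)$ has norm less than $\omega$ and meets the $S^c$-constraints in the definition of $\omega$. So some $i\in S$ is \emph{bad at $a$}, meaning that $\alpha_i\omega/2-\delta_ia<1$.

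If an index with $\delta_i\ge0$ is bad at $1/\eta$, then $\alpha_i<(2/\omega)(1+\delta_i/\eta)$. If an index with $\delta_i\le0$ is bad at $\omega/2$, then $\alpha_i+|\delta_i|<2/\omega$. In either case, unit weight on that index gives~\eqref{weights}.

Otherwise, $I$ is covered by two non-empty relatively open sets: the points at which some index with $\delta_i>0$ is bad, and those at which some index with $\delta_k<0$ is bad. These sets intersect, so two indices with $\delta_i>0>\delta_k$ are bad at the same point. If $\alpha_i\le8/\omega$, use unit weight on $i$. If not, choose $w_i,w_k>0$ with $w_i+w_k=1$ and $w_i\delta_i+w_k\delta_k=0$. Then $w_i\alpha_i+w_k\alpha_k<2/\omega$, which forces $w_i<1/4$. The weighted sum has standard deviation at least $w_k-w_i>1/2$, and dividing the weights by it gives~\eqref{weights}.

\paragraph{The blocking event.} Summing the conditions~\eqref{condU} with these weights gives
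\begin{equation}\label{comb}
\sqrt{1-\bar\delta^2}\,(\vartheta_1v_1+\vartheta_2)+\bar\delta v_1<\bar\alpha .
\end{equation}
Here $\vartheta$ is $B^{-1/2}$ times an independent standard Gaussian vector, and it is independent of $(A,\ZZ)$. By (F4), it has the law of $N(0,I_2)/\sqrt{\chi^2_{m+2}}$. With $\ell=16/\omega$, consider the event
\[
Q\le2\rho^2,\quad Q'\ge\rho^2/4,\quad\zeta_1\ge0,\quad\zeta_2\ge4\rho\ell,\quad\gamma\le-2\rho\ell,\quad\min(\vartheta_1,\vartheta_2)\ge\ell .
\]
Markov's inequality gives $\Pb[Q\le2\rho^2]\ge1/2$ and $\Pb[\chi^2_{m+2}\le4\rho^2]\ge1/2$. The Paley--Zygmund inequality gives $\Pb[Q'\ge m/2]\ge1/12$, and $m/2\ge\rho^2/4$. By independence, the event has probability at least $c\,\Phib(4\rho\ell)^4\ge c\exp(-Cm/\omega^2)$.

On this event,~\eqref{worst} forces
\[
v_1=\frac{z-\gamma}{\sqrt Q}\ge\frac{\zeta_2\sqrt{Q'}}{\eta Q}-\frac{\gamma}{\sqrt Q}\ge\ell\Big(1+\frac1\eta\Big).
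\]
If $\bar\delta\ge0$, the left side of~\eqref{comb} is then at least $\ell(\sqrt{1-\bar\delta^2}+\bar\delta+\bar\delta/\eta)\ge\ell(1+\bar\delta/\eta)$. If $\bar\delta<0$, then $|\bar\delta|\le2/\omega\le1/2$, and the left side is at least $\frac\ell2(v_1+1)-\frac2\omega v_1\ge8/\omega$. In both cases~\eqref{comb} contradicts~\eqref{weights}. So no admissible $v$ succeeds on this event.\qed

\subsection{Proof of Theorem~\ref{window}}

The next lemma is proved in Appendix~\ref{appaux}.

\begin{lemma}\label{scale}
For any centered Gaussian vector $\zeta\in\R^k$, any $x\in\R^k$ and any $a>0$,
\[
\big|\Pb[a\zeta\le x]-\Pb[\zeta\le x]\big|\le C\log(2k)\min\{1,|a-1|\}.
\]
The same bound holds with strict coordinatewise inequalities.
\end{lemma}

We may assume that $\rho\ge36$. Let $y=y(\lambda)$, and scale $v(\lambda)$ so that $v_2=y_2$ and $(Av)_1=\rho^2y_1$. Conditionally on $(A,B)$, the two conditions~\eqref{cond} are independent. They have the same probabilities as the events
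\[
\sgn\big(h\beta_S^*-v_1d/\sqrt\psi+a_U\xi^0\big)=b\qquad\text{and}\qquad\|\kappa\mu+a_VZ\|_\infty\le\kappa,
\]
where $a_U=\|B^{-1/2}v\|$ and $a_V=\|A^{1/2}v\|/\rho^2$. By Lemma~\ref{wishart}, both factors are within $Ct/\rho$ of one on $\Ev_t$, for $1\le t\le\rho/36$. Integrating this tail bound gives $\E\min\{1,|a-1|\}\le C/\rho$ for each factor $a$. By Lemma~\ref{scale}, replacing both factors by one changes the success probability by at most $C\log(p)/\rho$.

It remains to replace $v_1$ by a Gaussian variable. Write $A$ as a sum of $\rho^2$ outer products of independent standard Gaussian vectors $(g_k,w_k)$. For $z\in\R$, the event $v_1\le y_1+z$ is the event
\[
\sum_{k=1}^{\rho^2}\big[(y_1+z)(g_k^2-1)+y_2g_kw_k\big]\ge-z\rho^2 .
\]
The summands are i.i.d.\ and centered, with variance $\tau_z^2=2(y_1+z)^2+y_2^2$ and third absolute moment at most $C\tau_z^3$. By the Berry--Esseen theorem, the probability is $\Phi(z\rho/\tau_z)+O(1/\rho)$.

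We have $\rho\le\tau_0\le\sqrt2\rho$ and $|\tau_z-\tau_0|\le\sqrt2|z|$. For $|z|\le\rho/4$, it follows that
\[
|\Phi(z\rho/\tau_z)-\Phi(z\rho/\tau_0)|\le Cz^2\varphi(z/2)/\rho\le C/\rho .
\]
Monotonicity of distribution functions handles $|z|>\rho/4$. Hence $v_1$ is within Kolmogorov distance $C/\rho$ of $N(y_1,1+y_1^2/\rho^2)$.

Given $\xi^0$, the values of $v_1$ that produce the signs $b$ form an interval, so this replacement costs at most $C/\rho$. After it, $\xi^0-v_1d/\sqrt\psi$ is Gaussian with mean $-\kappa d$ and covariance $\Omega+\kappa^2dd^T/\rho^2$.\qed

\section{Illustrative examples}\label{examples}

In the first three examples $s,N\to\infty$, and the signal is sufficiently strong. Note that if $\bmin/\sigma\to\infty$ with all else fixed, then $m^*\to\psi\kappa_*^2$ and $\omega^2\to\psi\max_j\Gamma_{jj}/(1-|\mu_j|)^2$, where $\kappa_*$ is the value of $\kappa$ at which $V$ vanishes.

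\paragraph{Toeplitz ensembles.} Let $\Sigma_{jk}=a^{|j-k|}$ with $|a|<1$ fixed. This family satisfies~\eqref{old} (see~\cite{ZY,W06}; the matrix $\Omega$ is tridiagonal). First let $S=\{1,\dots,s\}$. The index $j=s+k$ has $|\mu_j|=|a|^k$ and $\Gamma_{jj}=1-a^{2k}$, so $\kappa_0^2\sim2\log N$. Also,
\[
(1-a^2)\psi=s+(s-2)a^2-2a\sum_{i<s}b_ib_{i+1}.
\]
By Corollary~\ref{nonunif}, the threshold constant $\theta$ is $(1-a)/(1+a)$ for constant signs and $(1+a)/(1-a)$ for alternating signs. For $a=0.1$ these are $9/11$ and $11/9$. The bounds reported in~\cite{W06} for this ensemble are $0.46$ and $1.84$.

Suppose instead that the smallest gap in $S$ tends to infinity. Then $\psi\sim s$ and $s=o(N)$. By the Markov property, an index $j$ at distance $k$ from $S$ has
\[
\frac{(1-|\mu_j|)^2}{\Gamma_{jj}}=\frac{1-|a|^k}{1+|a|^k}+o(1),
\]
uniformly in $j$. There are at most $2s$ indices at each distance, and at least $s$ at distance one. The threshold is therefore
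\[
2s\,\max\Big\{\log N,\ \frac{1+|a|}{1-|a|}\log s\Big\}.
\]

\paragraph{Equicorrelated ensembles.} Let $\Sigma=(1-a)I+a\mathbf 1\mathbf 1^T$ with $a\in(0,1)$ fixed, and let $b=\mathbf 1$. Conditions~\eqref{old} fail here. With $q=1-a+as$, we have $\psi=s/q$, $1-\mu_j=(1-a)/q$ and $\Gamma=(1-a)I+a(1-a)q^{-1}\mathbf 1\mathbf 1^T$. It follows that $(1-\mu_j)\kappa_*\sim\sqrt{2(1-a)\log N}$ and $\omega^2\asymp s^2$. By Corollary~\ref{sharp}, there is a sharp threshold at $\frac{2a}{1-a}s^2\log N$.

\paragraph{A coarse threshold.} Start from $\Sigma=I$. Replace one covariate outside $S$ by $(1-\epsilon)b^Tx_S/s$ plus independent noise, keeping unit variance, where $\epsilon\in(0,1)$ may vary. Then $L=1$, $\omega^2\asymp s/\epsilon^2$ and $\tilde m\asymp s(\log N+\epsilon^{-2})$. By Proposition~\ref{first} and Corollary~\ref{sharp}, a sharp threshold exists if and only if $\epsilon^2\log N\to\infty$.

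\paragraph{Non-Gaussian ensembles.} One might expect the threshold to depend only on the covariance for all light-tailed designs. The following result, proved in Appendix~\ref{appsubg}, shows that it does not.

\begin{proposition}\label{subg}
Let $s,N\to\infty$, and fix $\nu\in(0,1)$. For each signed support $(S,b)$ there is a centered random vector $x\in\R^p$ with $\E xx^T=I$ and $\E e^{\langle\theta,x\rangle}\le e^{\|\theta\|^2}$ for all $\theta$, with the following property. If the rows of $X$ are i.i.d.\ copies of $x$ and $3s\le n\le(1-\nu)s^{3/2}$, then $\Ppath(n)\to0$, whatever the magnitudes $|\beta_i^*|$ and the noise level.
\end{proposition}

For $p=2s$ and $|\beta_i^*|=\sigma$, the Gaussian design with the same covariance has threshold $2s\log s$. The obstruction is the bias of order $s/n$ that arises in misspecified least squares (see~\cite{CKR}), multiplied by $\|b\|=\sqrt s$.

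\section{Discussion}\label{disc}

For Gaussian designs, the existence of a sharp threshold for sign recovery and its location are both determined by the two numbers $n^*$ and $\omega$. Allowing $\lambda$ to depend on the data neither moves a sharp threshold nor creates one.

We leave three questions open. First, the parameter $\lambda$ in Theorem~\ref{main}(b) depends on the unknown problem, and we do not give a data-driven rule that attains $n^*$. Second, Theorem~\ref{window} treats one $\lambda$ at a time. Inside the window, we describe $\Ppath$ only through the exact representation of Lemma~\ref{rep}. Third, the design in Proposition~\ref{subg} has dependent coordinates, so universality may still hold for designs built from independent entries.

\appendix

\section{Some standard Gaussian results}\label{facts}

\begin{enumerate}
\item[(F1)] \cite{Ledoux} Let $F$ be the maximum of finitely many jointly Gaussian variables with variances at most one. For $t>0$, each of $\Pb[F\ge\E F+t]$ and $\Pb[F\le\E F-t]$ is at most $e^{-t^2/2}$.
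\item[(F2)] \cite[Theorem II.13]{DS} If $M\sim\Wish_2(k)$, then $\|M^{1/2}-\sqrt k\,I\|\le\sqrt2+t$ with probability at least $1-2e^{-t^2/2}$. (For $k=1$ the bound on the smaller eigenvalue is trivial.)
\item[(F3)] (Nazarov's inequality~\cite{CCK}.) If $\zeta\in\R^k$ is centered Gaussian with unit variances, then $\Pb[\zeta\le x+a\mathbf 1]-\Pb[\zeta\le x]\le a(\sqrt{2\log k}+2)$ for all $x\in\R^k$ and $a>0$.
\item[(F4)] (Bartlett's decomposition~\cite{Anderson}.) A matrix with law $\Wish_2(m+1)$ can be written as $T^TT$ with
\[
T=\begin{pmatrix}\sqrt Q&\gamma\\0&\sqrt{Q'}\end{pmatrix},
\]
where $Q\sim\chi^2_{m+1}$, $Q'\sim\chi^2_m$ and $\gamma\sim N(0,1)$ are independent.

(Matrix $t$ distribution~\cite{Dickey}.) Let $M\sim\Wish_l(k)$ with $k\ge l$. Given $M$, let $D$ have $l'$ i.i.d.\ $N(0,M^{-1})$ columns. Integrating $(\det M)^{l'/2}e^{-\tr(MDD^T)/2}$ against the Wishart density shows that $D$ has density proportional to $\det(I+DD^T)^{-(k+l')/2}$. Since $\det(I+DD^T)=\det(I+D^TD)$, the triples $(l,l',k)$ and $(l',l,k+l'-l)$ give the same law up to transposition.
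\end{enumerate}

\section{Proofs for Section~\ref{prelim}}\label{apprep}

\subsection{Proof of Lemma~\ref{rep}}

The matrix $G=X_S\Omega^{1/2}$ is standard Gaussian. Let $u=\Omega^{1/2}b/\sqrt\psi$, a unit vector, and let the columns of $O\in\R^{s\times(s-1)}$ be an orthonormal basis of $u^\perp$. Put
\[
g=Gu,\qquad H=GO,\qquad M=[\,g,\ W/\sigma\,],\qquad\tilde X=X_{S^c}-X_S\Omega\Sigma_{SS^c}.
\]
Then $H$, $M$ and $\tilde X$ are independent. The first two are standard Gaussian, and $\tilde X$ has i.i.d.\ $N(0,\Gamma)$ rows. Let $H^+=(H^TH)^{-1}H^T$, and let $\Pi=I-HH^+$, a projection of rank $m+1$. If $s=1$, the terms involving $H$ are absent.

Any candidate can be written as $\widehat\beta_S=\beta_S^*+\Omega^{1/2}(-v_1u+O\theta)$. With $v=(v_1,\sigma)$, its residual is $r=Mv-H\theta$. The equation $X_S^Tr=n\lambda b$ is equivalent to $H^Tr=0$ and $g^Tr=n\lambda\sqrt\psi$. Setting $A=M^T\Pi M$, we obtain $\theta=H^+Mv$, $r=\Pi Mv$ and $(Av)_1=n\lambda\sqrt\psi$. Therefore
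\[
\widehat\beta_S=\beta_S^*-\frac{v_1}{\sqrt\psi}\,d+\Omega^{1/2}OH^+Mv,\qquad X_{S^c}^Tr=\frac{(Av)_1}{\sqrt\psi}\,\mu+\tilde X^T\Pi Mv .
\]

It remains to identify the joint law of the matrices. Given $H$, the matrices $\Pi M$ and $H^+M$ are independent, and $A\sim\Wish_2(m+1)$. Given $(H,M)$, the matrix $\tilde X^T\Pi M$ has the law of $\ZZ A^{1/2}$. So $(A,\tilde X^T\Pi M)$ has the law of $(A,\ZZ A^{1/2})$ and is independent of $H^+M$.

Given $H$, the two columns of $H^+M$ are i.i.d.\ $N(0,(H^TH)^{-1})$. By (F4) with $(l,l',k)=(s-1,2,n)$, the matrix $H^+M$ has the law of $\Xi_0B^{-1/2}$, where $\Xi_0$ is standard Gaussian and $B\sim\Wish_2(m+3)$ is independent of it. Finally, $\Omega^{1/2}OO^T\Omega^{1/2}=\Omega-dd^T/\psi$, so $\Omega^{1/2}O\Xi_0$ has the law of $\Xi$. Lemma~\ref{kkt} completes the proof.\qed

\subsection{Proof of Lemma~\ref{wishart}}

The probability bound follows from (F2), since $\sqrt{m+3}-\rho\le1$ and $\sqrt2+t+1\le4t$.

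For (a), note that $y^U=\hat v/\|B^{-1/2}\hat v\|$, and that $1/\|B^{-1/2}\hat v\|$ lies between the eigenvalues of $B^{1/2}$. Next,
\[
y^V-\rho\hat v=(A^{1/2}-\rho I)e^V+\big(\rho-\|A^{1/2}\hat v\|\big)e^V+(A^{1/2}-\rho I)\hat v,
\]
and each term has norm at most $4t$.

For (b), we have $(Av)_1=n\lambda\sqrt\psi\,y_2/\sigma=\rho^2y_1$ by~\eqref{ylam}. Thus $v_1-y_1=((\rho^2I-A)y)_1/A_{11}$. Since $4t\le\rho/9$, its absolute value is at most $4t(2\rho+4t)\rho/(\rho-4t)^2\le12t$.\qed

\section{Auxiliary lemmas}\label{appaux}

\subsection{Proof of Lemma~\ref{convex}}

We use a quantitative form of the principle that pointwise control of a random convex function gives uniform control (compare~\cite{Pollard}). Let $F(e)=\max_k\{e_1\zeta_k'+e_2\zeta_k''-\ell_k(e)\}$ and $\bar F=\E F$. Both are convex and positively homogeneous on $\R^2$. For a unit vector $e$, the value $\bar F(e)$ is the expectation in the statement.

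Restrict both functions to one of the four sides of the $\ell_1$ unit sphere, viewed as an interval. Let $z_0$ minimize $\bar F$ there, and put $M=\max\{\bar F(z_0),0\}$. Let $[z_1,z_2]=\{\bar F\le M+3t\}$, with midpoint $z_3$. These four points are deterministic. By (F1), with probability at least $1-8e^{-t^2/2}$ we have $|F-\bar F|\le t$ at all of them. Assume this, and let $F(z)\le0$.

If $z>z_2$, then $\bar F(z_2)=M+3t$, so $F(z_2)\ge M+2t>F(z_0)$. Convexity then gives $F(z)\ge F(z_2)>0$, a contradiction. The case $z<z_1$ is symmetric, so $z\in[z_1,z_2]$. The reflected point $2z_3-z$ also lies in $[z_1,z_2]$, on which $F\le M+4t$. Hence
\[
\bar F(z_0)-t\le F(z_3)\le\tfrac12F(z)+\tfrac12F(2z_3-z)\le\tfrac12(M+4t).
\]
This forces $M\le6t$, and so $\bar F(z)\le9t$. Take a union bound over the four sides. Rescaling to the Euclidean circle costs a factor of at most $\sqrt2$, and $9\sqrt2\le13$.\qed

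\subsection{Proof of Lemma~\ref{scale}}

A coordinate of variance zero imposes the same condition in both events, so we may assume unit variances. It suffices to treat $1/2\le a\le2$, and hence to compare the events $\{\zeta\le x\}$ and $\{\zeta\le(1+\epsilon)x\}$ for $0\le\epsilon\le1$. Let $K=2\sqrt{\log(2k)}$ and $J=\{i:|x_i|\le K\}$.

Suppose that exactly one of the two events occurs. One possibility is that some $\zeta_i$ with $i\notin J$ lies between $x_i$ and $(1+\epsilon)x_i$. This has probability at most $k\epsilon K\varphi(K)\le\epsilon$. Otherwise, $\zeta_J\le x_J+\epsilon K\mathbf 1$ holds while $\zeta_J\le x_J-\epsilon K\mathbf 1$ fails. By (F3), this has probability at most $2\epsilon K(\sqrt{2\log k}+2)$.\qed

\section{Proofs of the consequences}\label{appcor}

\subsection{Proof of Corollary~\ref{sharp}}

For $n\ge s$, concavity of the square root gives $|\sqrt{n-s}-\sqrt{m^*}|\ge|\sqrt n-\sqrt{n^*}|$. If $\omega^2/n^*\to0$, then parts (a) and (b) of Theorem~\ref{main} apply with $t\to\infty$, uniformly over $|n-n^*|\ge\nu n^*$. Recall that $\Ppath(n)=0$ for $n<s$.

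Otherwise, $n^*\le K\omega^2$ along a subsequence, for some constant $K$, and there $\omega\to\infty$. By part (b) with $t=3$, there is $K'>K$ such that $\Pfix(n)\ge1/2$ for all $n\ge K'\omega^2$. A sharp threshold must therefore eventually satisfy $n^\dagger\le3K'\omega^2$. The success probability at $n=\lceil6K'\omega^2\rceil$ would then tend to one, contrary to part (c).\qed

\subsection{Proof of Proposition~\ref{first}}

Define the margins $x_j=\kappa(1-|\mu_j|)/\sqrt{\Gamma_{jj}}$ for $j\in S^c$ and $x_i=(h|\beta_i^*|-\kappa b_id_i)/\sqrt{\Omega_{ii}}$ for $i\in S$. Each of $U$ and $V$ lies between $\E\max_k(\zeta_k-x_k)$ and $\E\max_k(|\zeta_k|-x_k)$. Here $k$ ranges over $S$ or $S^c$, and $\zeta$ is a centered Gaussian vector with unit variances whose covariance $K$ has norm at most $L$.

Suppose that~\eqref{sums} holds. Then all margins are positive, and for $a\ge0$,
\[
\Pb\big[\max_k(|\zeta_k|-x_k)>a\big]\le\sum_ke^{-(x_k+a)^2/2}\le\tfrac12e^{-a^2/2}.
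\]
Integration gives $U,V\le1$, and (P2) gives the upper bound.

Conversely, at the minimizer $y^*$ we have $\E\max_k(\zeta_k-x_k)\le0$. In particular, all $x_k\ge0$. Let $J=\sum_k\mathbf 1\{\zeta_k>x_k+2\}$. By (F1), $\Pb[J=0]\ge1/2$. Expand the $k$th indicator in orthonormal Hermite polynomials, with coefficients $a_{kq}$. The Schur product theorem gives $K^{\circ q}\preceq LI$ for every entrywise power $q\ge1$. Therefore
\[
\var J=\sum_{q\ge1}\sum_{k,l}a_{kq}a_{lq}K_{kl}^q\le L\sum_k\sum_{q\ge1}a_{kq}^2\le L\,\E J .
\]
Chebyshev's inequality now yields $\E J\le2L$. Since $\Phib(x+2)\ge\varphi(x+3)$ for $x\ge0$, the choice $a=\sqrt{2\log(11L)}$ gives
\[
\sum_ke^{-(x_k+3+a)^2/2}\le2\sqrt{2\pi}\,L\,e^{-a^2/2}\le\tfrac12 .
\]
Moving from $y^*$ to $y^*+(3+a)y^\omega$ raises every margin by at least $3+a$. This point therefore satisfies~\eqref{sums}.\qed

\subsection{Proof of Corollary~\ref{unif}}

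Here $\psi=s$, $d=b$, $\mu=0$ and $L=1$. In part (a), $\omega^2=s+4\sigma^2/\bmin^2$ and
\[
\tilde m=2s\log(2N)+\frac{2\sigma^2}{\bmin^2}\Big(\sqrt{\log(2N)}+\sqrt{\log(2s)}\Big)^2 .
\]
Thus $\omega^2=o(\tilde m)$, and Proposition~\ref{first} and Corollary~\ref{sharp} apply.

In part (b), $\kappa/h\sim\lambda$, and so
\[
\kappa^2=\frac{\rho^2}{s+\sigma^2h^2/\kappa^2}=2\log N-\log\log N-\log\pi+2z+o(1).
\]
The first factor in Theorem~\ref{window} is $(1-2\Phib(\kappa))^N$, which tends to $\exp(-e^{-z})$. The second tends to one, because $h\bmin\gg\kappa\gtrsim\sqrt{\log s}$ and $\var\tilde\xi_i\le2$. The error term is $O(\sqrt{\log N/s})$, which tends to zero.\qed

\subsection{Proof of Corollary~\ref{nonunif}}

Constants in this proof may depend on those in~\eqref{old}. The vector $a=\Omega\Sigma_{Sj}$ satisfies $1-\Gamma_{jj}=a^T\Sigma_{SS}a\le\|a\|_1^2\le(1-\epsilon)^2$. Hence $\epsilon\le\Gamma_{jj}\le1$. We also have $|\mu_j|\le1-\epsilon$, $1\le\Omega_{ii}\le1/C_{\min}$ and $|d_i|\le D_{\max}$. Consequently $L=O(1)$, $\psi\asymp s$ and $\kappa_0^2\asymp\log N$.

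For (a), recall that $\Ppath$ is non-decreasing in each $|\beta_i^*|$. We may therefore take the signal so strong that $\omega^2=O(s)$. Since $\tilde m\ge\psi\kappa_0^2$, Proposition~\ref{first} gives $\sqrt{m^*}\ge(1-o(1))\sqrt\psi\,\kappa_0$. Theorem~\ref{main}(a) then applies with $t\to\infty$.

For (b), define $(\kappa,h)$ by~\eqref{ylam}. Since $s=o(n)$, we have $\rho^2\sim n$ and $\kappa/h\sim\lambda$. Thus
\[
\frac1{\kappa^2}=\frac{\psi}{\rho^2}+\frac{\sigma^2h^2}{\rho^2\kappa^2}\le\frac{1+o(1)}{(1+\nu)\kappa_0^2}+o\Big(\frac1{\log N}\Big),
\]
so $\kappa-\kappa_0\to\infty$. The proof of Proposition~\ref{first} shows that $V\le1$ at $\kappa_0$. Moreover, $V$ decreases at rate at least $\epsilon$ in $\kappa$. Next,
\[
U(y_1,y_2/2)\le\sqrt{2\log s}+D_{\max}\kappa-\tfrac12\sqrt{C_{\min}}\,h\bmin\to-\infty,
\]
because $h\bmin\sim\kappa\bmin/\lambda\gg\kappa+\sqrt{\log p}$. Hence Lemma~\ref{single} applies with $t\to\infty$ sufficiently slowly.\qed

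\section{Proof of Proposition~\ref{subg}}\label{appsubg}

Let $u=b/\sqrt s$, and fix $j_0\in S^c$. Take independent variables $\varepsilon$ uniform on $\{\pm1\}$, $\gamma\sim N(0,1)$ and $z\sim N(0,I_s-uu^T)$. Set
\[
x_S=\gamma u+\sqrt2\,\mathbf 1\{\varepsilon=1\}\,z,\qquad x_{j_0}=\varepsilon\gamma,
\]
and let the remaining coordinates be independent standard normal variables. Then $\E xx^T=I$. Given $\varepsilon$, the vector $x$ is centered Gaussian with covariance at most $2I$. This gives the bound on the moment generating function.

Let $n_+$ and $n_-$ count the rows with $\varepsilon=1$ and $\varepsilon=-1$. With probability tending to one, $n_+\ge s$ and $X_S$ has full column rank. Let $g=X_Su$, and let the columns of $O$ be an orthonormal basis of $u^\perp$. Let $\Pi$ and $\Pi_S$ project onto the orthogonal complements of the column spaces of $X_SO$ and $X_S$, respectively. The equation in Lemma~\ref{kkt} forces
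\[
r=\Pi_SW+n\lambda q,\qquad q=\sqrt s\,\Pi g/\|\Pi g\|^2 .
\]
The matrix $X_SO$ is independent of $g$ and vanishes on the rows with $\varepsilon=-1$. Therefore
\[
X_{j_0}^Tq=\sqrt s\,\frac{Q_+-Q_-}{Q_++Q_-},
\]
where, given the signs $\varepsilon$, we have $Q_+\sim\chi^2_{n_+-s+1}$ and $Q_-\sim\chi^2_{n_-}$. Now $Q_+-Q_-=-s+O_P(\sqrt n)=-(1+o_P(1))s$, while $Q_++Q_-\le(1+o_P(1))n$. So $|X_{j_0}^Tq|\ge1+\nu/2$ with probability tending to one. On this event, the constraint at $j_0$ requires
\[
n\lambda\le(2/\nu)\,|X_{j_0}^T\Pi_SW|=O_P(\sigma\sqrt n).
\]

Consider the other $N-1$ columns outside $S$. Given $(X_S,W)$, the pairs $(X_j^Tq,\ X_j^T\Pi_SW/\|\Pi_SW\|)$ are i.i.d.\ with independent centered Gaussian components, because $q\perp\Pi_SW$. Let $K$ be the largest second component among the pairs whose first component is non-negative. Then $K\to\infty$ in probability, and the constraints at these columns require $n\lambda\ge K\|\Pi_SW\|$. Since $\|\Pi_SW\|^2\ge\sigma^2n/2$ with probability tending to one, no $\lambda$ meets both requirements, again with probability tending to one.\qed

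\end{document}
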